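\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Sharp Rational Decay of Magnetoelastic Waves in Lipschitz Bodies with no Mechanical Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the linear PDE system for a clamped, electrically conducting elastic body in a constant magnetic field. The Lam\'e system is coupled to a parabolic equation for the induced field, and electrical resistance is the only source of dissipation. Known decay rates for this model require geometric assumptions on the body. We prove that on every bounded Lipschitz domain of $\R^3$ the resolvent of the generator grows at most quadratically along the imaginary axis. Hence the energy of classical solutions is always $O(1/t)$. This rate is attained by a circular cylinder, and its exponent cannot be improved even within the class of smooth convex bodies.
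\end{abstract}

\section{Introduction}

\subsection{Opening Remark}

An elastic conductor which vibrates in a magnetic field carries induced currents, and these lose energy through resistance. The damping of the elastic motion is indirect, and it is degenerate: it barely affects pressure waves which travel along the field or shear waves which travel across it. In smooth bodies the energy nevertheless tends to zero \cite{PZ}, and rational rates are known under geometric hypotheses \cite{MS,Du}. Our objective is to decide whether a single rate is valid for all bodies, and to find the best such rate.

\subsection{PDE Model}

Let $\Omega\subset\R^3$ be a bounded connected open set whose boundary $\Gamma$ is locally a Lipschitz graph, with outer unit normal $\nu$. The applied field points in the direction $e=(0,0,1)$. The displacement $u$ and the rescaled induced field $h$ satisfy
\begin{equation}\label{sys}
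\left\{
\begin{array}{ll}
u_{tt}-\cL u-\alpha(\curl h)\times e=0 & \text{in }(0,\infty)\times\Omega,\\
h_t+\eta\curl\curl h-\alpha\curl(u_t\times e)=0,\quad \dv h=0 & \text{in }(0,\infty)\times\Omega,\\
u=0,\quad h\cdot\nu=0,\quad (\curl h)\times\nu=0 & \text{on }(0,\infty)\times\Gamma.
\end{array}\right.
\end{equation}
Here $\cL=\mu\Delta+(\lambda+\mu)\nabla\dv$, and the constants $\mu$, $\lambda+\mu$, $\alpha$, $\eta$ are positive. We put $\kappa=\lambda+2\mu$.

\subsection{Notation}

The norm of $L^2(D)$ is $\|\cdot\|_D$, and the subscript is omitted when $D=\Omega$. The direction $e$ is called vertical. Primes denote horizontal parts, as in $x=(x',x_3)$, $u'$, $\nu'$, $\nabla'$ and $\Delta'$; on functions of one variable they denote derivatives. Thus
\begin{equation}\label{coup}
\curl(u\times e)=(\partial_3u',\,-\dv'u').
\end{equation}
An underline denotes extension by zero. We write $d(x)=\operatorname{dist}(x,\Gamma)$, and sets such as $\{d<t\}$ are subsets of $\Omega$.

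Finitely many \emph{charts} cover a neighborhood of $\Gamma$. In each chart $\Omega$ lies beneath a Lipschitz graph, with some unit vector $n$ as the upward direction. The depth of $x$ beneath the graph lies between $d(x)$ and $\Lambda d(x)$, for a fixed $\Lambda$. Integration along lines parallel to $n$ gives, for small $t$, $\varphi\in H^1(\R^3)$ and $u\in H^1_0(\Omega)$,
\begin{equation}\label{layer}
\|\varphi\|^2_{\{d<t\}}\le Ct\|\varphi\|_{\R^3}\|\varphi\|_{H^1(\R^3)},\qquad
\|u\|_{\{d<t\}}\le Ct\|\nabla u\|_{\{d<\Lambda t\}}.
\end{equation}
A compact set $K\subset\Gamma$ is called \emph{regular} if $\nu$ is continuous on $K$ and the graph functions are uniformly differentiable at the points of $K$. By the theorems of Rademacher, Egorov and Lusin, every measurable subset of $\Gamma$ contains regular sets of nearly full area.

\section{Abstract Setup}

We use the following spaces and forms.

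\begin{itemize}
\item The elastic form is $\cE(u,\tilde u)=\mu(\nabla u,\nabla\tilde u)+(\lambda+\mu)(\dv u,\dv\tilde u)$.

\item $X$ is the orthogonal complement of the curl-free fields in $L^2(\Omega)^3$. Its elements satisfy $\dv h=0$ and $h\cdot\nu=0$. These conditions characterize $X$ if $\Omega$ is simply connected. Otherwise they also admit a finite dimensional space of curl-free fields, which are steady states of (\ref{sys}) and are thus excluded.

\item $Y=X\cap H(\curl)$ embeds compactly in $L^2(\Omega)^3$ \cite{We}. Since $\curl$ is injective on $Y$,
\begin{equation}\label{poin}
\|h\|\le C\|\curl h\|\quad\text{for }h\in Y.
\end{equation}

\item $H_0(\curl)$ consists of the $z\in H(\curl)$ with $(\curl z,\varphi)=(z,\curl\varphi)$ for all $\varphi\in H(\curl)$. It contains $H^1_0(\Omega)^3$, and $\curl$ maps it into $X$.
\end{itemize}

The energy space is $\bH=H_0^1(\Omega)^3\times L^2(\Omega)^3\times X$, with
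\[
\|[u,v,h]\|_{\bH}^2=\cE(u,u)+\|v\|^2+\|h\|^2.
\]
For $\Phi=[u,u_t,h]$ the system (\ref{sys}) reads $\Phi_t=\bA\Phi$, where
\begin{gather*}
\bA[u,v,h]=\big[v,\ \cL u+\alpha(\curl h)\times e,\ -\eta\curl\curl h+\alpha\curl(v\times e)\big],\\
D(\bA)=\{[u,v,h]\in\bH:\ v\in H^1_0(\Omega)^3,\ \cL u\in L^2(\Omega)^3,\ \curl h\in H_0(\curl)\}.
\end{gather*}

\begin{theorem}\label{WP}
The operator $\bA$ generates a $C_0$-semigroup of contractions on $\bH$ and has a compact inverse. For $\Phi=[u,v,h]\in D(\bA)$,
\begin{equation}\label{diss}
\re(\bA\Phi,\Phi)_{\bH}=-\eta\|\curl h\|^2.
\end{equation}
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{WP}:} Integration by parts gives (\ref{diss}). To solve $\bA\Phi=[u^*,v^*,h^*]$, put $v=u^*$, and use (\ref{poin}) to find $h\in Y$ with
\[
\eta(\curl h,\curl\varphi)=(\alpha\curl(u^*\times e)-h^*,\varphi)\quad\text{for }\varphi\in Y.
\]
Both sides vanish for curl-free $\varphi$. So the identity holds for all $\varphi\in H(\curl)$, and $\curl h\in H_0(\curl)$. Finally, solve $\cL u=v^*-\alpha(\curl h)\times e$ in $H_0^1(\Omega)^3$. The resulting inverse is compact because the embeddings $H_0^1\subset L^2$, $Y\subset L^2$ and $L^2\subset H^{-1}$ are. The Lumer--Phillips theorem now applies. \ $\square$

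\section{The Main Results}

\subsection{Statement of Results}

Write $\cR(ik;\bA)=(ik-\bA)^{-1}$ and $E(t)=\frac12\|e^{\bA t}\Phi_0\|_{\bH}^2$.

\begin{theorem}\label{US}
Let $\Omega\subset\R^3$ be any bounded Lipschitz domain. Then $i\R\subset\rho(\bA)$, and there is a constant $C$ such that
\[
\|\cR(ik;\bA)\|_{\mathcal B(\bH)}\le C(1+|k|)^2\quad\text{for all }k\in\R.
\]
\end{theorem}

\begin{corollary}\label{main}
For every $\Phi_0\in D(\bA)$,
\[
E(t)\le\frac{C}{1+t}\,\|\Phi_0\|^2_{D(\bA)}\quad\text{for }t\ge0,
\]
and $tE(t)\to0$ as $t\to\infty$. For every $\Phi_0\in\bH$, $E(t)\to0$.
\end{corollary}

\noindent\textbf{Proof of Corollary \ref{main}:} The first two assertions follow from Theorem \ref{US} and the next result, with $\omega=2$. The third follows by density. \ $\square$

\begin{theorem}[{\cite[Theorem 2.4]{BT}}]\label{bt}
Let $A$ generate a bounded $C_0$-semigroup on a Hilbert space, with $i\R\subset\rho(A)$, and let $\omega>0$. The following are equivalent:
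(i) $\|\cR(ik;A)\|=O(|k|^\omega)$ as $|k|\to\infty$;
(ii) $\|e^{At}A^{-1}\|=O(t^{-1/\omega})$ as $t\to\infty$;
(iii) $\|e^{At}A^{-1}x\|=o(t^{-1/\omega})$ for every $x$.
\end{theorem}

No better rate holds for all bodies.

\begin{theorem}\label{opt}
(a) For the cylinder $\Omega=\{|x'|<1,\ 0<x_3<1\}$ there is $c>0$ such that
\[
\sup\{E(t):\|\Phi_0\|_{D(\bA)}\le1\}\ge\frac{c}{1+t}\quad\text{for all }t\ge0.
\]
(b) For each $0<\omega<2$ there is a convex $C^\infty$ domain for which $\|e^{\bA t}\bA^{-1}\|$ is not $O(t^{-1/\omega})$.
\end{theorem}

\begin{remark}
Particular bodies may decay faster, and we do not determine the rate for each of them. The constant in Theorem \ref{US} comes from a contradiction argument and is not explicit.
\end{remark}

\begin{remark}
The planar analogue of Theorem \ref{US} is false. If the field is parallel to the $x_2$-axis, the displacement
\[
\big(0,\ \cos(x_1/\sqrt\mu)+\cos(x_2/\sqrt\kappa)\big)
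\]
is an undamped mode of the rhombus $|x_1|/\sqrt\mu+|x_2|/\sqrt\kappa<\pi$. Its sides convert pressure waves along the field entirely into shear waves across it. Section \ref{spec} and Step VII of Section \ref{pf} show that no solid can do this.
\end{remark}

\subsection{Relevant Literature and Further Remarks}

Andreou and Dassios \cite{AD} studied the decay of magnetoelastic waves in the whole space. Perla Menzala and Zuazua \cite{PZ} proved that $E(t)\to0$ in smooth simply connected bodies, by an argument which gives no rate. Polynomial rates were obtained for special planar domains by Mu\~noz Rivera and Racke \cite{MR}, and for special three dimensional domains by Mu\~noz Rivera and Santos \cite{MS}.

The closest earlier work known to us is that of Duyckaerts \cite{Du}, who uses the microlocal methods of \cite{LZ,BL}. It concerns $C^\infty$ domains having no contact of infinite order with their tangents. For these he characterizes uniform decay in terms of rays which resist the damping; the description of the two weakly damped families of waves given above is his. He also proves polynomial decay, of the form $E(t)\le C(1+t)^{-1}\|\Phi_0\|^2_{D(\bA^N)}$. The integer $N\geq 1$ depends on the geometry, and further conditions on the boundary are used to reach $N=1$. Corollary \ref{main} gives $N=1$ with no condition on rays or on the order of contact, and for Lipschitz boundaries. Theorem \ref{opt} shows that this is the best universal statement.

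The plan of our proof is taken from the work of Avalos and Geredeli \cite{AG} on a structural acoustics model with thermal damping. In the frequency domain, the dissipation controls the parabolic variable, and the parabolic equation then controls its coupling term. The equation of motion is next read as a weak estimate for the component which the damping does not touch. This estimate is upgraded to the energy norm, and Theorem \ref{bt} is applied. Here the untouched component is $u_3$. In \cite{AG} the upgrade is an interpolation against a microlocal trace estimate, and it costs powers of the frequency. We use instead interior regularity at the scale of a wavelength, together with a boundary layer estimate.

Three further devices are borrowed. The translation argument in Step II is Savar\'e's \cite{Sa}. Section \ref{spec} uses the sliding method \cite{BN}, in the spirit of the nonexistence results of \cite{DS}. Inequality (\ref{low}) is a quasimode bound of the kind used in \cite{CPSST}.

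\section{Associated Spectral Analysis}\label{spec}

For $x\in\Omega$, let $y_\pm(x)=(x',\phi_\pm(x))\in\Gamma$ be the upper and lower endpoints of the maximal vertical segment in $\Omega$ through $x$. For $k>0$ put $p=k/\sqrt\kappa$.

\begin{theorem}\label{AB}
$i\R\subset\rho(\bA)$.
\end{theorem}

\noindent\textbf{Proof of Theorem \ref{AB}:} By Theorem \ref{WP} and complex conjugation, it suffices to exclude eigenvalues $ik$ with $k>0$.

\medskip
\emph{Step 1 (The form of an undamped mode).} Let $\bA[u,v,h]=ik[u,v,h]$. By (\ref{diss}) and (\ref{poin}), $h=0$. Hence $\cL u+k^2u=0$ and $\curl(u\times e)=0$, and we may take $u$ real. By (\ref{coup}), $\partial_3u'=0$, so $u'=0$. Then $w=u_3$ satisfies
\[
\nabla'\partial_3w=0,\qquad \mu\Delta'w+\kappa\partial_3^2w+k^2w=0.
\]
As a Dirichlet eigenfunction of a scalar operator on a Lipschitz domain, $w$ is continuous on $\overline\Omega$ and zero on $\Gamma$ \cite[Chapter 8]{GT}.

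The two equations give $(\partial_3^2+p^2)\partial_3w=0$. Since $\Omega$ is connected, $\partial_3w=b_0'(x_3)$ for some $b_0(z)=M\cos(pz-\vartheta)$ with $M\ge0$. The function $a=w-b_0$ satisfies
\[
\partial_3a=0,\qquad \mu\Delta'a+k^2a=0,\qquad a=-b_0\circ\phi_+=-b_0\circ\phi_-.
\]
If $M=0$, then $w=0$ and we are done.

Otherwise normalize $M=1$, so that $|a|\le1$. By Rolle's theorem there is a height $z$ at which $b_0'(z)=0$ and the slice $D=\{x':(x',z)\in\Omega\}$ is nonempty. After a change of sign and a dilation, $a(\cdot,z)\in C(\overline D)$ satisfies
\begin{equation}\label{2d}
\Delta'a+a=0\ \text{ and }\ |a|\le1\ \text{ in }D,\qquad a=-1\ \text{ on }\partial D.
\end{equation}

\emph{Step 2 (Problem (\ref{2d}) has no solution).} First, $\max a\ge0$. Otherwise $a$ would be subharmonic, so $a\equiv-1$, which does not solve the equation.

Let $r_1>\operatorname{diam}D$ be a local maximum point of the Bessel function $J_0$, and let $r_2$ be the next critical point. Since $J_0^2+J_0'^2$ decreases strictly, $-J_0(r_1)<J_0(r_2)<0$. Choose $\theta>0$ with $\theta J_0(r_1)>1>\theta|J_0(r_2)|$, and set
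\[
Z_y(x')=\theta J_0\big(\min\{\max\{|x'-y|,r_1\},r_2\}\big).
\]
This function is $C^{1,1}$ and exceeds $-1$. It exceeds $1$ where $|x'-y|\le r_1$, and it satisfies $\Delta'Z_y+Z_y\le0$ elsewhere.

The minimum of $Z_y-a$ over $\overline D$ is positive for $y\in D$ and negative for distant $y$. So it is zero for some $y$. The zero set of $Z_y-a$ is then a nonempty compact subset of $D\cap\{|x'-y|>r_1\}$. On this open set $Z_y-a$ is nonnegative and superharmonic, so its zero set is also open. No nonempty subset of $\R^2$ is both open and compact. \ $\square$

\section{Proof of Theorem \ref{US}}\label{pf}

By Theorem \ref{AB} and conjugation, we need only consider large $k>0$.

\medskip
\emph{Step I (Reduction to the elastic component).} The essential estimate is the following.

\begin{theorem}\label{stat}
There are $k_0$ and $C$ with the following property. Let $k\ge k_0$, $u\in H_0^1(\Omega)^3$ and $f,g_0,g_1\in L^2(\Omega)^3$ satisfy, in the sense of distributions on $\Omega$,
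\begin{equation}\label{st}
\cL u+k^2u=f,\qquad \curl(u\times e)=g_0+k^{-1}\curl g_1.
\end{equation}
Then $\|u\|\le C(\|f\|+\|g_0\|+\|g_1\|)$.
\end{theorem}

Assume this for the moment. Let $(ik-\bA)\Phi=\Phi^*=[u^*,v^*,h^*]$, where $\Phi=[u,v,h]$, and put $j=\curl h$. By (\ref{diss}),
\begin{equation}\label{j}
\eta\|j\|^2\le\|\Phi\|_{\bH}\|\Phi^*\|_{\bH}.
\end{equation}
Eliminating $v=iku-u^*$ gives (\ref{st}) with
\[
f=-v^*-iku^*-\alpha j\times e,\qquad
g_0=\frac h\alpha+\frac{\alpha\curl(u^*\times e)-h^*}{ik\alpha},\qquad
g_1=\frac{\eta j}{i\alpha}.
\]
By (\ref{poin}) and Theorem \ref{stat}, $\|u\|+\|f\|\le C(\|j\|+k\|\Phi^*\|_{\bH})$. Since $\cE(u,u)=k^2\|u\|^2-(f,u)$, it follows that
\[
\|\Phi\|_{\bH}\le C\big(k\|j\|+k^2\|\Phi^*\|_{\bH}\big).
\]
Now (\ref{j}) and Young's inequality give $\|\Phi\|_{\bH}\le Ck^2\|\Phi^*\|_{\bH}$, as required.

It remains to prove Theorem \ref{stat}. If it fails, there is a sequence of solutions of (\ref{st}) with
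\[
k\to\infty,\qquad \|u\|=1,\qquad \delta:=\|f\|+\|g_0\|+\|g_1\|\to0.
\]
We suppress the index, and all constants are independent of it. Note that $\|\nabla u\|\le Ck$.

\medskip
\emph{Step II (The boundary layer).} We show that, for $t$ below a fixed threshold,
\begin{equation}\label{bl}
\|u\|^2_{\{d<t\}}\le C(kt)^2\big(t+(kt)^{10}\big).
\end{equation}

Let $\chi$ be a smooth cutoff supported in a chart. Put $z=\chi\underline u$ and $z_t=z(\cdot+tn)$. For small $t>0$, $z_t$ belongs to $H_0^1(\Omega)^3$, vanishes on $\{d<t/\Lambda\}$, and satisfies $\cE(z_t,z_t)=\cE(z,z)$. Therefore
\[
\mu\|\nabla z\|^2_{\{d<t/\Lambda\}}\le\cE(z_t-z,z_t-z)=2\re(\cL z,z_t-z).
\]
Divide by $t$ and let $t\to0$. Since $\re(z,n\cdot\nabla z)=0$, the right side tends to $2\re((\cL+k^2)z,n\cdot\nabla z)$. This is at most $Ck^2$, because $(\cL+k^2)z=\chi f+[\cL,\chi]u$. A partition of unity gives
\begin{equation}\label{rel}
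\limsup_{t\to0}t^{-1}\|\nabla u\|^2_{\{d<t\}}\le Ck^2.
\end{equation}

Consider $\sigma=(\cL+k^2)\underline u-\underline f\in H^{-1}(\R^3)^3$. It acts by
\[
\langle\sigma,\varphi\rangle=-\cE(u,\varphi)+(k^2u-f,\varphi),
\]
and this expression vanishes for $\varphi\in H_0^1(\Omega)^3$. So we may replace $\varphi$ by $(1-\zeta_t)\varphi$, where $\zeta_t=\min\{1,d/t\}$. Letting $t\to0$ and using (\ref{rel}) and (\ref{layer}), we get
\[
|\langle\sigma,\varphi\rangle|\le C\limsup_{t\to0}t^{-1}\|\nabla u\|_{\{d<t\}}\|\varphi\|_{\{d<t\}}
\le Ck\|\varphi\|_{\R^3}^{1/2}\|\varphi\|_{H^1(\R^3)}^{1/2}.
\]
By duality, $\int_{|\xi|\le R}|\widehat\sigma|^2\,d\xi\le Ck^2R$ for $R\ge1$.

Fix $R_0$ so that the symbol of $\cL+k^2$ has an inverse of norm at most $C|\xi|^{-2}$ when $|\xi|\ge R_0k$. Then
\begin{equation}\label{dy}
\int_{R\le|\xi|\le2R}|\xi|^2|\widehat{\underline u}|^2\,d\xi\le Ck^2/R\quad\text{for }R\ge R_0k.
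\end{equation}
If $x$ lies in a chart and $d(x)<t$, the points $x+l\Lambda tn$, $l=1,\dots,5$, lie outside $\overline\Omega$. So $\nabla u(x)$ equals, up to sign, the fifth difference of $\nabla\underline u$ at $x$ with step $\Lambda tn$. By Plancherel's theorem,
\[
\|\nabla u\|^2_{\{d<t\}}\le C\int\min\{1,t|\xi|\}^{10}|\xi|^2|\widehat{\underline u}|^2\,d\xi\le Ck^2\big((kt)^{10}+t\big).
\]
In the last step we used $\|\nabla u\|\le Ck$ for $|\xi|\le R_0k$, and summed (\ref{dy}) over dyadic $R$. The second inequality in (\ref{layer}) now gives (\ref{bl}).

For the rest of the proof we set
\[
\varepsilon=k^{-10/9},\qquad \varrho=\min\{1,kd\}.
\]
This choice gives
\begin{equation}\label{eps}
k\varepsilon\to0,\qquad (k\varepsilon)^{10}=\varepsilon,\qquad (k\varepsilon)^{-4}=k\varepsilon^{1/2},\qquad k^{-1}(k\varepsilon)^{-7}\le1.
\end{equation}

\medskip
\emph{Step III (Splitting into a pressure wave and a shear wave).} Let $F$ be the part of $\underline f$ with frequencies $|\xi|<R_0k$. Solve $(\cL+k^2)u_f=\underline f-F$ on $\R^3$ by inverting the symbol on $|\xi|\ge R_0k$. Then
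\[
k^2\|u_f\|_{\R^3}+k\|\nabla u_f\|_{\R^3}\le C\delta,\qquad \|D^lF\|\le C_lk^l\delta.
\]
The field $U=u-u_f$ is smooth in $\Omega$ and solves $(\cL+k^2)U=F$. By (\ref{layer}), $\|u_f\|^2_{\{d<t\}}\le Ctk^{-3}$. So (\ref{bl}) also holds for $U$ when $t\ge\varepsilon$. In particular, for each fixed $l\geq 1$,
\begin{equation}\label{thin}
\|U\|^2_{\{d\le l\varepsilon\}}\le C_l(k\varepsilon)^2\varepsilon.
\end{equation}

Put $G=\curl(U\times e)$. Then $G=\tilde g_0+k^{-1}\curl g_1$ with $\|\tilde g_0\|\le C\delta$. We have
\[
\big(\kappa\Delta-(\lambda+\mu)\nabla\dv+k^2\big)(\cL+k^2)=(\mu\Delta+k^2)(\kappa\Delta+k^2)=:Q.
\]
Hence $\|D^lQG\|\le C_lk^{l+3}\delta$. Let $r=\varrho(x)/(4k)$. After rescaling $B(x,2r)$ to unit size, $Q$ is uniformly elliptic with bounded coefficients. The interior estimate from $H^{-1}$ to $H^l$ gives
\[
r^l\|D^lG\|_{B(x,r)}\le C_l\Big(\|\tilde g_0\|_{B(x,2r)}+\frac{\|g_1\|_{B(x,2r)}}{kr}+\sum_{i\le l}r^{4+i}\|D^iQG\|_{B(x,2r)}\Big).
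\]
Summing over a cover of bounded overlap, we obtain
\begin{equation}\label{G}
\|\varrho^{l+1}D^lG\|\le C_lk^l\delta.
\end{equation}
In the same way,
\begin{equation}\label{int}
\|D^lU\|_{\Omega'}\le C_{l,\Omega'}k^l\quad\text{for }\Omega'\Subset\Omega.
\end{equation}

Write $W=\cO(N)$ to mean $\|\varrho^4W\|\le CN$. By (\ref{G}), $D^lG=\cO(k^l\delta)$ for $l\le3$. Put $\psi=\partial_3U_3$, and recall that $G'=\partial_3U'$ and $G_3=-\dv'U'$. The Lam\'e system reads
\begin{align}
(\mu\Delta+k^2)U'+(\lambda+\mu)\nabla'(\psi-G_3)&=F',\label{H}\\
(\mu\Delta'+\kappa\partial_3^2+k^2)U_3-(\lambda+\mu)\partial_3G_3&=F_3.\label{V}
\end{align}
Apply $\partial_3$ and $\dv'$ to (\ref{H}), and then $\partial_3$ to (\ref{V}). This shows, in turn, that
\[
\nabla'\partial_3\psi,\qquad \Delta'\psi,\qquad (\partial_3^2+p^2)\psi
\]
are $\cO(k^2\delta)$, and that their first derivatives are $\cO(k^3\delta)$.

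Define the pressure wave $b$ and the shear wave $a$ by
\[
b=-p^{-2}\partial_3\psi,\qquad a=U-be.
\]
Then $\nabla'b=\cO(\delta)$, while $\nabla\nabla'b$ and $(\partial_3^2+p^2)b$ are $\cO(k\delta)$. Moreover,
\begin{equation}\label{a}
\partial_3a=\cO(\delta),\qquad (\mu\Delta'+k^2)a_3=\cO(k\delta).
\end{equation}
The first relation holds because $\partial_3a=(G',\,p^{-2}(\partial_3^2+p^2)\psi)$. The second follows from (\ref{V}), since $\kappa\partial_3^2U_3=-k^2b$.

Introduce the amplitudes $A_\pm=\frac12e^{\mp ipx_3}\big(b\pm\partial_3b/(ip)\big)$, so that
\[
b=A_+e^{ipx_3}+A_-e^{-ipx_3},\qquad \partial_3b=ip\big(A_+e^{ipx_3}-A_-e^{-ipx_3}\big).
\]
We have $\partial_3A_\pm=\pm(2ip)^{-1}e^{\mp ipx_3}(\partial_3^2+p^2)b$. Together with the bounds on $\nabla'b$ and $\nabla'\partial_3b$, this gives $\nabla A_\pm=\cO(\delta)$.

\medskip
\emph{Step IV (The pressure wave is a nonzero plane wave).} Fix a smooth connected open set $\Omega_0\Subset\Omega$. Take it so large that each point outside it lies on a chart line which meets $\Omega_0$ in a segment of fixed length. Let $c_\pm$ be the mean of $A_\pm$ over $\Omega_0$. Then $|c_\pm|\le C$ by (\ref{int}), and $\|A_\pm-c_\pm\|_{\Omega_0}\le C\delta$ by Poincar\'e's inequality.

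Consider the part of a chart line which has depth at least $\varepsilon$. The integral of $\varrho^{-8}$ over it is at most $C(1+k^{-1}(k\varepsilon)^{-7})\le C$. By the Cauchy--Schwarz inequality, the supremum of $|A_\pm-c_\pm|^2$ on it is at most
\[
C\int_{\text{line}}\varrho^8|\nabla A_\pm|^2+C\int_{\text{line}\cap\Omega_0}|A_\pm-c_\pm|^2.
\]
Each line meets $\{d\le t\}$ in length at most $Ct$. Set
\[
b_0(z)=c_+e^{ipz}+c_-e^{-ipz},\qquad B=b-b_0(x_3).
\]
Integrating over the lines, we obtain
\begin{equation}\label{B}
\int_{\{\varepsilon\le d\le t\}}\big(|B|^2+k^{-2}|\partial_3B|^2\big)\le Ct\delta^2\quad\text{for all }t\ge\varepsilon.
\end{equation}

Let $M=|c_+|+|c_-|$ and $q=(|a|-M)_+$. Then $q\le|U|+|B|$ and $|\partial_3q|\le|\partial_3a|$. Apply (\ref{bl}) and (\ref{B}) on the layers $t\le d\le2t$, for $t=2^i\varepsilon\le1/k$. With (\ref{eps}) this gives
\[
\|\varrho^{-4}q\|^2_{\{d\ge\varepsilon\}}\le C+C\sum_t(kt)^{-8}\big(t+(kt)^{12}\big)\le C.
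\]
Let $\zeta=\min\{1,(d/\varepsilon-1)_+\}$. From $\int\partial_3(x_3\zeta^2q^2)=0$, together with (\ref{a}), (\ref{thin}) and (\ref{B}), we get
\begin{equation}\label{q}
\|\zeta q\|^2\le C\|\varrho^{-4}q\|_{\{d\ge\varepsilon\}}\|\varrho^4\partial_3a\|+\frac C\varepsilon\|q\|^2_{\{\varepsilon\le d\le2\varepsilon\}}
\le C\big(\delta+(k\varepsilon)^2\big)\to0.
\end{equation}
By (\ref{thin}), (\ref{B}) and (\ref{q}), $1=\|u\|\le2M|\Omega|^{1/2}+o(1)$. After passing to a subsequence, we therefore have
\begin{equation}\label{m}
|c_+|^2+|c_-|^2\to m>0.
\end{equation}
The remaining steps show that no bounded domain can support such a plane wave.

\medskip
\emph{Step V (The set $\{\nu_3=0\}$ has zero area).} Otherwise it contains a regular set $K$ of positive area, lying in one chart. Let
\[
S=\{y-tn:\ y\in K,\ 2\Lambda\varepsilon\le t\le3\Lambda\varepsilon\},
\]
and fix $R>0$. The vector $e$ is tangent to $\Gamma$ at the points of $K$. So, for large $k$, uniform differentiability gives
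\[
S+\tau e\subset\{\varepsilon\le d\le4\Lambda\varepsilon\}\quad\text{for }0\le\tau\le R\varepsilon.
\]
Since $U_3=b_0+a_3+B$, for $x\in S$ we have
\[
R\varepsilon\,b_0'(x_3)=U_3(x+R\varepsilon e)-U_3(x)-\int_0^{R\varepsilon}\partial_3(a_3+B)(x+\tau e)\,d\tau+O(R^2k^2\varepsilon^2).
\]
On the layer $\{\varepsilon\le d\le4\Lambda\varepsilon\}$, the $L^2$ norm of $U$ is at most $Ck\varepsilon^{3/2}$, by (\ref{thin}). That of $\partial_3(a_3+B)$ is at most $Ck\varepsilon^{1/2}\delta$, by (\ref{a}), (\ref{eps}) and (\ref{B}). Also $|S|\le C\varepsilon$. Hence
\[
(k\varepsilon^{1/2})^{-1}\|b_0'\|_S\le C\big(R^{-1}+\delta+Rk\varepsilon\big),
\]
with $C$ independent of $R$. On the other hand, $\|b_0'\|_S\ge c\,\varepsilon^{1/2}(\|b_0'\|_K-Ck^2\varepsilon)$. Letting $k\to\infty$ and then $R\to\infty$, we find $k^{-1}\|b_0'\|_K\to0$.

The tangential gradient of $x_3$ does not vanish on $K$. By the coarea formula and the Riemann--Lebesgue lemma, $\int_Ke^{2ipx_3}\,d\Gamma\to0$. Thus $k^{-2}\|b_0'\|_K^2\to m|K|/\kappa>0$, a contradiction.

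\medskip
\emph{Step VI (The limit of the shear wave).} Write $\phi=\phi_+$. The points of $\Gamma$ where $\nu$ is undefined or $\nu_3=0$ project to a null subset of $\R^2$. So $\nu_3(y_+(x))>0$ for almost every $x\in\Omega$. It follows that the sets
\[
S_l=\big\{x:\ d(x)\ge1/l,\ \ d(x',z)\ge(\phi(x)-z)/l\ \text{ for }x_3\le z<\phi(x)\big\}
\]
exhaust $\Omega$ up to a null set.

For $x\in S_l$ and $l\varepsilon\le\phi(x)-z\le2l\varepsilon$, the point $(x',z)$ lies in $\{\varepsilon\le d\le2l\varepsilon\}$, and
\[
a_3(x)+b_0(\phi(x))=\big[a_3(x)-a_3(x',z)\big]+(U_3-B)(x',z)+O(lk\varepsilon).
\]
The integral of $\varrho^{-8}$ from $x$ to $(x',z)$ is at most $C_l$, by (\ref{eps}). So the square of the bracket is at most $C_l\int\varrho^8|\partial_3a|^2$, the integral being taken over the vertical line. Average in $z$ and integrate over $S_l$. By (\ref{a}), (\ref{thin}) and (\ref{B}), $a_3+b_0\circ\phi\to0$ in $L^2(S_l)$. Since $|a_3+b_0\circ\phi|\le q+2M$, (\ref{q}) improves this to
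\begin{equation}\label{rep}
a_3+b_0\circ\phi\to0\quad\text{in }L^2_{\rm loc}(\Omega).
\end{equation}

Let $s(x)=-(\nu'/\nu_3)(y_+(x))$ be the slope of $\Gamma$ above $x$. Up to a set of zero area, $\Gamma$ is covered by countably many $C^1$ surfaces, with the same tangent planes almost everywhere \cite[Chapter 6]{EG}. Hence $\Omega$ is, up to a null set, a countable union of measurable sets on each of which
\[
\phi(x)=\varphi_i(x'),\qquad s(x)=\nabla\varphi_i(x'),\qquad \varphi_i\in C^1(\R^2).
\]
This has two consequences.
\begin{enumerate}
\item[(i)] For each horizontal vector $y$, $k(\phi(x+y/k)-\phi(x))\to y\cdot s(x)$ in measure on compact sets. This follows from the continuity of translations in $L^1$.
\item[(ii)] $e^{2ip\phi}\to0$ weak-$*$ in $L^\infty(\{s\ne0\})$, by the coarea formula and the Riemann--Lebesgue lemma.
\end{enumerate}

By (\ref{rep}) and (i),
\[
a_3(x+y/k)+\sum_\pm c_\pm e^{\pm ip\phi(x)}e^{\pm iy\cdot s(x)/\sqrt\kappa}\to0\quad\text{in }L^2_{\rm loc}(\Omega).
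\]
Let $\partial^\beta$ be a horizontal derivative of order at most two. By (\ref{int}), the corresponding difference quotient with step $r/k$ differs from $\partial^\beta a_3$ by $O(rk^{|\beta|})$ in $L^2_{\rm loc}$. Let $k\to\infty$ and then $r\to0$. We obtain
\begin{equation}\label{der}
k^{-|\beta|}\partial^\beta a_3+\sum_\pm c_\pm\big(\pm is/\sqrt\kappa\big)^\beta e^{\pm ip\phi}\to0\quad\text{in }L^2(S),
\end{equation}
for every measurable $S\Subset\Omega$ on which $s$ is bounded.

Insert (\ref{der}) in the second relation of (\ref{a}). It follows that
\[
(1-\mu|s|^2/\kappa)\,b_0\circ\phi\to0\quad\text{in }L^2(S).
\]
On $\{s\ne0\}$, $|b_0\circ\phi|^2$ converges weakly to $m>0$, by (ii). Therefore
\begin{equation}\label{snell}
|s|^2=\kappa/\mu\quad\text{almost everywhere on }\{s\ne0\}.
\end{equation}
In particular $s$ is bounded, and (\ref{der}) holds in $L^2_{\rm loc}(\Omega)$. On $\{s=0\}$, both $a_3$ and $k^{-1}\nabla'a_3$ tend to zero in $L^2$ on compact sets.

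Now consider the $2\times2$ tensor
\[
T=2\mu\re\big(\nabla'a_3\otimes\nabla'\bar a_3\big)+\big(k^2|a_3|^2-\mu|\nabla'a_3|^2\big)I.
\]
Its divergence is $\dv'T=2\re\big[(\mu\Delta'+k^2)a_3\,\nabla'\bar a_3\big]$. By (\ref{a}) and (\ref{int}), $k^{-2}\dv'T=O(\delta)$ in $L^1_{\rm loc}$. By (\ref{der}), (\ref{snell}) and (ii),
\[
k^{-2}T\to2m\Pi\quad\text{in distributions},\qquad \Pi=(\mu/\kappa)\,s\otimes s.
\]
Here $\Pi(x)$ is the orthogonal projection of $\R^2$ onto the span of $\nu'(y_+(x))$.

The whole of this step applies equally to $\phi_-$, and the limit of $k^{-2}T$ is unique. Hence
\begin{equation}\label{Pi}
\dv'\Pi=0\ \text{ in }\Omega,\qquad \tr\Pi\le1,\qquad (\Pi(x)-I)\,\nu'(y_\pm(x))=0\ \text{ a.e.}
\end{equation}
Any subset of $\{\pm\nu_3>0\}$ of positive area has a preimage under $y_\pm$ of positive volume. So Step V and (\ref{snell}) also give
\[
|\nu_3|\ge c_0:=(1+\kappa/\mu)^{-1/2}\quad\text{almost everywhere on }\Gamma.
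\]

\medskip
\emph{Step VII (Conclusion of the proof of Theorem \ref{US}).} The relations (\ref{Pi}) no longer involve $k$. We contradict them by an identity of Pohozaev type. The field $\zeta_tx'$, with $\zeta_t=\min\{1,d/t\}$, is Lipschitz and vanishes on $\Gamma$. Testing $\dv'(\Pi-I)=0$ with it gives
\begin{equation}\label{poh}
\int_\Omega(2-\tr\Pi)\,\zeta_t\,dx=\frac1t\int_{\{d<t\}}x'\cdot(\Pi-I)\nabla'd\,dx.
\end{equation}
As $t\to0$, the left side has a limit which is at least $|\Omega|$. We show that the right side tends to zero.

Fix $\theta>0$, and choose a regular set $K$ with $|\Gamma\setminus K|<\theta$ on which $|\nu_3|\ge c_0$. Remove from $\{d<t\}$ the points $x$ for which at least one of the following holds:
\begin{enumerate}
\item[(a)] $d(x)<\theta t$;
\item[(b)] $\operatorname{dist}(x,K)\ge2t$;
\item[(c)] one of $y_\pm(x)$ lies in $\Gamma\setminus K$ and within distance $4t/c_0$ of $x$.
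\end{enumerate}
Each of these sets has volume at most $C\theta t$. This is clear for (a), and follows from the area formula for (c). In case (b), the ball $B(x,2t)$ meets $\Gamma\setminus K$ in area at least $ct^2$; integrating this fact in $x$ gives the bound. The removed points thus contribute at most $C\theta$ to (\ref{poh}).

For any remaining $x$, choose $y\in K$ with $|x-y|<2t$. In $B(y,10t/c_0)$, the domain $\Omega$ coincides with its tangent half-space at $y$ outside a slab of width $o(t)$, uniformly in $y$. Since $d(x)\ge\theta t$, it follows that $\nabla d(x)=-\nu(y)+o(1)$ wherever $\nabla d$ exists.

Let $\pm$ be the sign of $\nu_3(y)$. For small $t$ the point $x\pm(4t/c_0)e$ lies outside $\Omega$. So $y_\pm(x)$ is within distance $4t/c_0$ of $x$, and it belongs to $K$ because (c) fails. By continuity of $\nu$ on $K$,
\[
\nabla'd(x)=-\nu'(y_\pm(x))+o(1).
\]
By (\ref{Pi}), the integrand on the right of (\ref{poh}) is therefore uniformly $o(1)$ on the remaining set, whose volume is at most $Ct$.

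We conclude that $|\Omega|\le C\theta$ for every $\theta>0$. This contradiction proves Theorem \ref{stat}, and with it Theorem \ref{US}. \ $\square$

\section{Proof of Theorem \ref{opt}}

\emph{Step I (A lower bound for the resolvent).} Let $k>0$ and $N_k=\|\cR(ik;\bA)\|$. We claim that if $u\in H_0^1(\Omega)^3$, $\cL u+k^2u=f\in L^2(\Omega)^3$ and $\varphi\in H_0^1(\Omega)$, then
\begin{equation}\label{low}
k\|u\|\le N_k\|f\|+\alpha\eta^{-1/2}kN_k^{1/2}\|u\times e-\nabla\varphi\|.
\end{equation}
Indeed, put $\Psi=[u,iku,0]$ and $[u_1,v_1,h_1]=\cR(ik;\bA)\Psi$. Since $\curl h_1$ is orthogonal to $\nabla\varphi$, integration by parts gives
\[
\|\Psi\|_{\bH}^2=\big((ik-\bA)[u_1,v_1,h_1],\Psi\big)_{\bH}=(v_1,f)-ik\alpha(\curl h_1,\,u\times e-\nabla\varphi).
\]
Now $\|v_1\|\le N_k\|\Psi\|_{\bH}$, and $\eta\|\curl h_1\|^2\le N_k\|\Psi\|_{\bH}^2$ by (\ref{j}). As $\|\Psi\|_{\bH}\ge k\|u\|$, (\ref{low}) follows.

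We apply (\ref{low}) to torsional waves. Let $(r,\vartheta,z)$ be cylindrical coordinates, and suppose that $\Omega$ is given by $r\,g(z)<1$ over the support of a function $\psi(z)$. For a large zero $\gamma$ of $J_1$, put
\[
u=J_1(\gamma rg)\,\psi\,e_\vartheta,\qquad \varphi=\frac{J_0(\gamma)-J_0(\gamma rg)}{\gamma g}\,\psi.
\]
Both vanish where $rg=1$. Also $\dv u=0$ and $u\times e-\nabla\varphi=-(\partial_z\varphi)e$. The functions $J_0$, $J_1$ and their derivatives are $O(x^{-1/2})$, and
\[
\int_0^1J_1(\gamma r)^2\,r\,dr=\tfrac12J_0(\gamma)^2\ge c/\gamma.
\]

\medskip
\emph{Step II (The cylinder).} Take $g=1$, $\psi=\sin\pi z$ and $k^2=\mu(\gamma^2+\pi^2)$. Then $f=0$ and $\|\partial_z\varphi\|\le Ck^{-1}\|u\|$. So (\ref{low}) gives $N_k\ge ck^2$.

Hence there is a unit vector $\Phi_0\in D(\bA)$ with $\|(ik-\bA)\Phi_0\|_{\bH}\le C_1k^{-2}$ and $\|\Phi_0\|_{D(\bA)}\le Ck$. By Duhamel's formula,
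\[
\|e^{\bA t}\Phi_0\|_{\bH}\ge1-C_1tk^{-2}.
\]
The available values of $k$ have bounded gaps. So for each $t$ one of them satisfies $2C_1t\le k^2\le C(1+t)$. This proves (a).

\medskip
\emph{Step III (Smooth bodies).} Fix an integer $N\ge1$, and let $g=(1+z^{2N})^{1/2}$. The profile $1/g$ is concave near $z=0$. So there is a smooth convex body of revolution which has this profile for small $|z|$.

Let $\psi_0$ be the ground state of $-\partial_z^2+z^{2N}$, which is a Schwartz function, and let $E_0$ be its eigenvalue. With a cutoff $\chi$ of small support, equal to one near $0$, set
\[
\ell=\gamma^{-1/(N+1)},\qquad \psi=\chi(z)\psi_0(z/\ell),\qquad k^2=\mu(\gamma^2+E_0\ell^{-2}).
\]
Up to cutoff errors which decay faster than any power of $\gamma$,
\[
f=\mu\big(2\psi'\,\partial_z[J_1(\gamma rg)]+\psi\,\partial_z^2[J_1(\gamma rg)]\big)e_\vartheta.
\]
We have $|g'|\le C|z|^{2N-1}$, $|g''|\le C|z|^{2N-2}$ and $\ell^{2N+2}=\gamma^{-2}$. Therefore
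\begin{align*}
\|f\|&\le C\big(\gamma\ell^{2N-2}+\gamma^2\ell^{4N-2}\big)\|u\|\le Ck^{-1}\ell^{-4}\|u\|,\\
\|\partial_z\varphi\|&\le C\big(\gamma^{-1}\ell^{-1}+\ell^{2N-1}\big)\|u\|\le Ck^{-1}\ell^{-1}\|u\|.
\end{align*}
Now (\ref{low}) gives $N_k\ge ck^2\ell^4\ge ck^{2-4/(N+1)}$ along a sequence $k\to\infty$. Choose $N$ with $2-4/(N+1)>\omega$. Then (b) follows from Theorem \ref{bt}. \ $\square$

\begin{thebibliography}{99}

\bibitem{AD} E. Andreou and G. Dassios, Dissipation of energy for magnetoelastic waves in a conductive medium, \emph{Quart. Appl. Math.} 55 (1997), 23--39.

\bibitem{AG} G. Avalos and P. G. Geredeli, Stability analysis of coupled structural acoustics PDE models under thermal effects and with no additional dissipation, arXiv preprint, January 2018.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991), 1--37.

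\bibitem{BT} A. Borichev and Y. Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010), 455--478.

\bibitem{BL} N. Burq and G. Lebeau, Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e, \emph{Ann. Sci. \'Ecole Norm. Sup.} 34 (2001), 817--870.

\bibitem{CPSST} R. Chill, L. Paunonen, D. Seifert, R. Stahn and Y. Tomilov, Nonuniform stability of damped contraction semigroups, \emph{Anal. PDE} 16 (2023), 1089--1132.

\bibitem{DS} E. N. Dancer and K. Schmitt, On positive solutions of semilinear elliptic equations, \emph{Proc. Amer. Math. Soc.} 101 (1987), 445--452.

\bibitem{Du} T. Duyckaerts, Stabilisation of the linear system of magnetoelasticity, arXiv:math/0407257.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

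\bibitem{LZ} G. Lebeau and E. Zuazua, Decay rates for the three-dimensional linear system of thermoelasticity, \emph{Arch. Ration. Mech. Anal.} 148 (1999), 179--231.

\bibitem{MR} J. E. Mu\~noz Rivera and R. Racke, Polynomial stability in two-dimensional magneto-elasticity, \emph{IMA J. Appl. Math.} 66 (2001), 269--283.

\bibitem{MS} J. E. Mu\~noz Rivera and M. L. Santos, Polynomial stability to three-dimensional magnetoelastic waves, \emph{Acta Appl. Math.} 76 (2003), 265--281.

\bibitem{PZ} G. Perla Menzala and E. Zuazua, Energy decay of magnetoelastic waves in a bounded conductive medium, \emph{Asymptot. Anal.} 18 (1998), 349--362.

\bibitem{Sa} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, \emph{J. Funct. Anal.} 152 (1998), 176--201.

\bibitem{We} C. Weber, A local compactness theorem for Maxwell's equations, \emph{Math. Methods Appl. Sci.} 2 (1980), 12--25.

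\end{thebibliography}

\end{document}
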